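\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A Short Proof of the List-Size Bounds for the\\
Arbitrarily Varying Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_L$ be the deterministic code capacity region of an arbitrarily
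varying multiple-access channel under average error probability and
decoding into lists of size $L$. Nitinawarat showed that $C_L$ has an
empty interior if $L$ is at most the symmetrizability $\Omega$, and that
it has a nonempty interior and equals the random code capacity region if
$L\ge(\Omega+1)^2$. We give a short, self-contained proof. The decoder
has one step and does not search for a state sequence. The code has
independent uniform letters, and a greedy argument shows that each state
sequence harms only the message pairs in a few rows and columns. The
only results quoted are the bounded differences inequality and K\"onig's
theorem. The same proof yields the exact minimum list size, which was
first determined by Cai.
\end{abstract}

\section{Introduction}

In an arbitrarily varying multiple-access channel (AVMAC), two
transmitters share a channel whose state sequence is chosen by an
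adversary who knows their code but not their messages. A list decoder
outputs up to $L$ message pairs, and errs if the pair sent is not among
them. This paper concerns the rates achievable by deterministic codes,
for finite alphabets, fixed $L$ and average error probability.

For one transmitter and $L=1$, Ahlswede \cite{Ah} showed that
deterministic codes either achieve the random code capacity or achieve
no positive rate. Ericson's symmetrizability condition \cite{Er} forces
the second case, and Csisz\'ar and Narayan \cite{CN} proved that nothing
else does. Blinovsky, Narayan and Pinsker \cite{BNP} and Hughes
\cite{Hu} then found the smallest list size that permits a positive
rate.

For two transmitters and $L=1$, the corresponding three results are due
to Jahn \cite{Ja}, Gubner \cite{Gu}, and Ahlswede and Cai \cite{AC}.
Nitinawarat \cite{Ni} defined the symmetrizability $\Omega$ of an AVMAC
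and placed the smallest list size permitting two positive rates between
$\Omega+1$ and $(\Omega+1)^2$. Cai \cite{Ca} determined this list size
by viewing a list as a bipartite graph, and Zhang \cite{Zh} treated
channels with input and state constraints.\footnote{Our description of
\cite{Ca} follows the account in \cite{Zh}.} The hard part of such
theorems is the construction of a code of positive rate. The established
method, from \cite{CN}, uses a two-step decoder that guesses a state
sequence, a codebook satisfying several families of type constraints,
and a type-by-type error analysis.

Here we prove Nitinawarat's theorems without that machinery. Our decoder
checks only that certain joint types are close to certain convex sets.
Because the sets are convex, the pair sent passes each check with high
probability over its own two codewords and the channel noise,
\emph{whatever the other codewords are}. A greedy argument turns this
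one estimate into a code that works for all state sequences at once.

\section{Preliminaries}

An AVMAC is a channel $W(z|x,y,s)$ with finite input alphabets $\X,\Y$,
state alphabet $\St$ and output alphabet $\Z$. Its memoryless extension
is $W^n$. Write $[M]=\{1,\ldots,M\}$. A code of length $n$ and list size
$L\ge1$ consists of codewords $\bx_i\in\X^n$, $i\in[M_1]$, and
$\by_j\in\Y^n$, $j\in[M_2]$, and a decoder that maps each $\bz\in\Z^n$
to a set $\phi(\bz)\subseteq[M_1]\times[M_2]$ of at most $L$ pairs. The
\emph{error} of the code is $\max_{\bs\in\St^n}\bar e(\bs)$, where
\[
\bar e(\bs)=\frac1{M_1M_2}\sum_{i,j}
W^n\big(\{\bz:(i,j)\notin\phi(\bz)\}\,\big|\,\bx_i,\by_j,\bs\big).
\]
A pair $(R_1,R_2)$ of nonnegative rates is achievable if there are
codes, one for each large $n$, with error tending to $0$ and
$\liminf\frac1n\log_2M_k\ge R_k$ for $k=1,2$. The closure of the set of
achievable pairs is $C_L$.

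In a \emph{random code}, the two codebooks depend respectively on two
independent random keys. The decoder knows both keys and outputs one
pair. The error is $\max_{\bs}E\,\bar e(\bs)$, with expectation over the
keys, and the resulting capacity region is $C^R$. Jahn \cite{Ja} gave a
single-letter characterization of $C^R$; see also
\cite[Theorem~1]{PS}. Our proofs need only the definition.

We use two classical results.

\emph{Bounded differences inequality} \cite{Mc}. If $f$ is a function of
finitely many independent random variables, and changing the $t$th
variable changes $f$ by at most $d_t$, then for $\lambda>0$,
\begin{equation}\label{bd}
\Pr\{f-Ef\ge\lambda\}\le\exp\Big(-2\lambda^2\Big/\sum_td_t^2\Big).
\end{equation}

\emph{K\"onig's theorem} \cite{Ko}. For a finite set of cells of a
matrix, the largest number of its cells with no two in the same row or
column equals the least number of lines (rows or columns) that cover the
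set.

\section{Main Results}

The theorems are those of \cite{Ni} and carry the same numbers.
Theorems~2 and~3 are the main ones.

\begin{theorem}
If $\intr(C_L)\ne\emptyset$, then $C_L=C^R$.
\end{theorem}

This follows from the elimination technique of \cite{Ah,Ja}, as outlined
in \cite{Ni}. A full proof is in the Appendix.

\begin{definition}[\cite{Ni}]
For $u\ge1$, the AVMAC is \emph{$u$-symmetrizable} if a) or b) holds.

a) For some conditional distribution $U$, the channel
\[
\sum_sW(z|x_1,y_1,s)\,U(s|x_2,y_2,\ldots,x_{u+1},y_{u+1})
\]
is invariant under all permutations of the pairs
$(x_1,y_1),\ldots,(x_{u+1},y_{u+1})$.

b) For some integers $a,b\ge0$ with $(a+1)(b+1)\ge u+1$ and some $U$,
the channel
\[
\sum_sW(z|x_1,y_1,s)\,U(s|x_2,\ldots,x_{a+1},y_2,\ldots,y_{b+1})
\]
is invariant under all permutations of $x_1,\ldots,x_{a+1}$ and all
permutations of $y_1,\ldots,y_{b+1}$.

The \emph{symmetrizability} $\Omega$ is the supremum of such $u$, or $0$
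if there is none.
\end{definition}

\begin{theorem}
If $L\le\Omega$, then $\intr(C_L)=\emptyset$.
\end{theorem}

\begin{theorem}
If $L\ge(\Omega+1)^2$, then $\intr(C_L)\ne\emptyset$ and $C_L=C^R$.
\end{theorem}

The last theorem is not needed for the others. It is proved in
\cite{Ni} for binary alphabets. We believe that the general case is also
contained in \cite{Ca}, and make no claim to the statement.

\begin{theorem}
If $\intr(C^R)\ne\emptyset$, then $\Omega<\infty$. For every integer
$N\ge1$, some AVMAC with all alphabets binary has $N\le\Omega<\infty$.
\end{theorem}

\section{Proofs}

Regard a pair $c=(i,j)$ as the cell in row $i$ and column $j$ of a
matrix. For a finite nonempty set $K$ of cells, let $I_K$ and $J_K$ be
the sets of rows and columns that it meets. The set is a \emph{diagonal}
if $|K|=|I_K|=|J_K|$, and a \emph{rectangle} if $K=I_K\times J_K$.

An element $\xi\in\X^{I_K}\times\Y^{J_K}$ assigns a letter $x_i$ to each
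row of $K$ and a letter $y_j$ to each column. For $c=(i,j)\in K$, put
$\xi_c=(x_i,y_j)$ and let $\xi_{-c}$ denote the remaining letters. Let
$\cW_{K,c}$ be the convex set of channels of the form
\begin{equation}\label{chan}
F(z|\xi)=\sum_sW(z|\xi_c,s)\,U(s|\xi_{-c}),
\end{equation}
where $U$ is any conditional distribution. Call $K$ \emph{confusable} if
some channel lies in $\cW_{K,c}$ for every $c\in K$. Renaming the rows
or the columns does not affect this property.

\begin{lemma}
If $L\le\Omega$, then some set of $L+1$ cells is confusable. If
$L\ge(\Omega+1)^2$, then none is.
\end{lemma}

\pf{Lemma 1}
A nonempty subset of a confusable set is confusable: fix the letters of
the rows and columns that the subset does not meet.

Let $K$ be the diagonal $\{(1,1),\ldots,(u+1,u+1)\}$ or the rectangle
$[a+1]\times[b+1]$, and let $G$ be the corresponding permutation group
in Definition~1. That definition asks for a $G$-invariant channel in
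$\cW_{K,(1,1)}$. Since $G$ permutes the sets $\cW_{K,c}$ transitively,
such a channel lies in all of them. Conversely, their intersection is
convex and is preserved by $G$, so averaging any member of it over $G$
gives such a channel. Thus $\Omega+1$ is the supremum of the sizes of
confusable diagonals and rectangles. The first assertion follows.

Now let $K$ be any confusable set. Its diagonals have at most $\Omega+1$
cells, so by K\"onig's theorem at most $\Omega+1$ lines cover it. Each
line meets $K$ in a rectangle, hence in at most $\Omega+1$ cells.
Therefore $|K|\le(\Omega+1)^2$. \done

\pf{Theorem 2}
By Lemma~1 there are a set $K$ of $L+1$ cells and a channel $F$ in every
$\cW_{K,c}$. Take any code, and let $\epsilon$ be its error. Give each
row of $K$ a uniform message from $[M_1]$ and each column a uniform
message from $[M_2]$, all independently. Each cell $c$ then carries a
message pair $m_c$. Pass the codewords of these messages through $F$,
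letter by letter, to obtain $\bz$.

Fix $c\in K$. By (\ref{chan}), $(m_c,\bz)$ is distributed as if $m_c$
were sent over the AVMAC with a state sequence generated from the other
messages, and hence independent of $m_c$. So
$\Pr\{m_c\notin\phi(\bz)\}\le\epsilon$. Two given cells carry the same
pair with probability at most $1/\min(M_1,M_2)$. Since $\phi(\bz)$
cannot contain $L+1$ distinct pairs,
\[
1\le(L+1)\epsilon+\binom{L+1}{2}\frac1{\min(M_1,M_2)}.
\]
Hence $\epsilon$ cannot tend to $0$ when both rates are positive. \done

\pf{Theorem 3}
By Lemma~1, no set of $L+1$ cells is confusable. By Theorem~1, it is
enough to deduce that two positive rates are achievable.

For $c\in K$, let $\cP_{K,c}$ be the compact convex set of distributions
\begin{equation}\label{joint}
P(\xi,z)=\frac1{|\X||\Y|}\sum_sQ(\xi_{-c},s)\,W(z|\xi_c,s),
\end{equation}
where $Q$ is any distribution. In words, the two letters sent are
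uniform and independent of the state and the other letters, which are
arbitrary. Distances between distributions are taken in the maximum
norm.

\begin{lemma}
If no set of $L+1$ cells is confusable, then there is $\delta>0$ such
that $\max_{c\in K}\dist(P,\cP_{K,c})>\delta$ for every set $K$ of $L+1$
cells and every distribution $P$ on
$\X^{I_K}\times\Y^{J_K}\times\Z$.
\end{lemma}

\pf{Lemma 2}
Suppose that $P$ lies in every $\cP_{K,c}$. Summing (\ref{joint}) over
$z$ shows that the marginal $P(\xi)$ does not depend on $\xi_c$. Every
letter of $\xi$ belongs to some $\xi_c$, so this marginal is constant,
and in particular positive. Dividing (\ref{joint}) by it shows that
$P(z|\xi)$ has the form (\ref{chan}) for every $c$, with
$U=Q(s|\xi_{-c})$. Then $K$ is confusable, a contradiction.

So the continuous function $\max_c\dist(P,\cP_{K,c})$ has a positive
minimum on the simplex of distributions. Up to renaming rows and
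columns, there are only finitely many $K$. \done

With this $\delta$, put
\[
\theta=\exp(-n\delta^2/2),\qquad
M_1=M_2=M=\big\lfloor\theta^{-1/(2L+2)}\big\rfloor,\qquad
D=(|\X||\Y|)^{L+1}|\Z|.
\]
Thus $M$ grows exponentially in $n$, while $D$ is a constant.

\smallskip
\emph{The decoder.} A \emph{test} is a pair $(K,c)$ with
$c\in K\subseteq[M]\times[M]$ and $|K|=L+1$. There are at most
$M^{2L+2}\le1/\theta$ tests. Let $P_{K,\bz}$ be the joint type
(empirical distribution) of the sequences $(\bx_i)_{i\in I_K}$,
$(\by_j)_{j\in J_K}$ and $\bz$. The output $\bz$ \emph{passes} $(K,c)$
if $\dist(P_{K,\bz},\cP_{K,c})\le\delta$, and \emph{fails} it otherwise.
Define
\[
\phi(\bz)=\{c:\ \bz\text{ passes every test of the form }(K,c)\}.
\]
Then $|\phi(\bz)|\le L$ for any codewords, because a set
$K\subseteq\phi(\bz)$ of $L+1$ cells would contradict Lemma~2.

\smallskip
\emph{One test.} Choose all letters of all codewords independently and
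uniformly. Fix $\bs$ and a test $(K,c)$ with $c=(i,j)$, and let
\[
p=W^n\big(\{\bz:\bz\text{ fails }(K,c)\}\,\big|\,\bx_i,\by_j,\bs\big).
\]
Call the test \emph{$\bs$-bad} if $p>\theta^2$. This event depends only
on the codewords indexed by $I_K$ and $J_K$.

Condition on all codewords other than $\bx_i$ and $\by_j$, and send $c$
under $\bs$. The $n$ symbols counted by $P_{K,\bz}$ are then
independent. Each has a distribution of the form (\ref{joint}), with $Q$
a point mass. By convexity, the conditional mean of $P_{K,\bz}$ lies in
$\cP_{K,c}$. Failure therefore requires one of the at most $D$
coordinates of $P_{K,\bz}$ to deviate from its mean by more than
$\delta$. By (\ref{bd}) with $d_t=1/n$, the conditional mean of $p$ is
at most $2D\exp(-2n\delta^2)=2D\theta^4$. Markov's inequality gives
\begin{equation}\label{one}
\Pr\{(K,c)\text{ is $\bs$-bad}\mid
\text{all codewords other than }\bx_i,\by_j\}\le2D\theta^2.
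\end{equation}

\smallskip
\emph{All state sequences.} Call a sequence of tests
$(K_1,c_1),\ldots,(K_k,c_k)$ a \emph{chain} if, for each $r$, neither
the row nor the column of $c_r$ meets $K_1\cup\cdots\cup K_{r-1}$. Call
a chain $\bs$-bad if all its tests are. Whether the first $r-1$ tests
are $\bs$-bad does not depend on the two codewords of $c_r$. So, by
(\ref{one}) and induction, a given chain of length $k$ is $\bs$-bad with
probability at most $(2D\theta^2)^k$. The probability that some chain of
length $n$ is $\bs$-bad for some $\bs$ is thus at most
\[
|\St|^n\,\theta^{-n}\,(2D\theta^2)^n=(2D|\St|\theta)^n,
\]
which is less than $1$ for large $n$. Fix codewords for which there is
no such chain.

Given $\bs$, take a longest $\bs$-bad chain, possibly empty. It has
fewer than $n$ tests, so its sets meet at most $n(L+1)$ rows and
$n(L+1)$ columns. If a cell $c$ lies in none of these rows and columns,
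then no test $(K,c)$ is $\bs$-bad, since it could be appended to the
chain. By the union bound over tests, such a $c$, when sent, is left off
the list with probability at most $\theta^{-1}\theta^2=\theta$. Hence
\[
\bar e(\bs)\le\frac{2n(L+1)}{M}+\theta
\qquad\text{for every }\bs\in\St^n.
\]
The right side tends to $0$, and both rates tend to
$\delta^2/((4L+4)\ln2)>0$. \done

\pf{Theorem 4}
For a distribution $q$ on $\St$, put
$W_q(z|x,y)=\sum_sq(s)W(z|x,y,s)$. We first show that if
$\Omega=\infty$, then some $W_q$ ignores one of its two inputs.

By Lemma~1 there are confusable sets $K$ of every size, so $|I_K|$ or
$|J_K|$ is unbounded; say $|I_K|$ is. For such a $K$, feed independent
uniform letters $X_i,Y_j$ into a channel $F$ common to the $\cW_{K,c}$,
and call the output $Z$. By independence, the mutual informations
satisfy
\[
\sum_{i\in I_K}I(X_i\wedge Z,Y_{J_K})
\le I(X_{I_K}\wedge Z,Y_{J_K})\le\log|\Z|.
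\]
So some cell $(i,j)\in K$ has $I(X_i\wedge Z,Y_j)\le(\log|\Z|)/|I_K|$.
By (\ref{chan}), the channel from $(X_i,Y_j)$ to $Z$ is some $W_q$. Let
$|I_K|\to\infty$. At a limit point $q$ of these distributions the mutual
information is $0$, so $W_q(z|x,y)$ does not depend on $x$.

If the states are drawn independently from this $q$, then the output and
the keys of any random code are jointly independent of the first
message. The error is then at least $1-1/M_1$, and so
$\intr(C^R)=\emptyset$.

Finally, take all alphabets to be $\{0,1\}$ and
$W(1|x,y,s)=(x+y+Ns)/(N+2)$. Every $W_q$ depends on both inputs, so
$\Omega<\infty$. The choice
$U(1|x_2,\ldots,x_{N+1})=(x_2+\cdots+x_{N+1})/N$ satisfies part b) of
Definition~1 with $a=N$ and $b=0$, so $\Omega\ge N$. \done

\section{Discussion}

The proof of Theorem~2 used only that some set of $L+1$ cells is
confusable, and the proof of Theorem~3 only that none is. Hence the
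least $L$ with $\intr(C_L)\ne\emptyset$ is exactly the largest size of a
confusable set. A set of cells is the edge set of a bipartite graph, and
the idea of describing the threshold by such graphs is Cai's \cite{Ca}.
The case $\Omega=0$, $L=1$ of Theorem~3 is the theorem of Ahlswede and
Cai \cite{AC}, which is reproved here and not used.

The savings over \cite{Ni} are in Theorem~3, and there are two. First,
the unknown state is absorbed into the convex sets $\cP_{K,c}$. This
removes the guessed state sequence and the divergence and mutual
information conditions from the decoder. The bound on the list size,
which in \cite{Ni} needs the log-sum and Pinsker inequalities and two
inductive arguments in appendices, reduces to Lemmas~1 and~2. Second,
the chain argument replaces both the codebook lemma and the type-by-type
error analysis. The codebook lemma of \cite{Ni} reveals the codewords in
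a fixed order and imports two estimates from \cite{AC}. A chain chooses
its own order, so the dependence between message pairs that share a
codeword needs no separate treatment.

Several ingredients are borrowed. Testing a candidate against its rivals
is the principle of the decoders in \cite{CN,BNP,Hu,AC,Ni}. Expressing
positivity of capacity through disjoint convex sets goes back to Kiefer
and Wolfowitz \cite{KW}, for maximal error. The attack in Theorem~2 and
the averaging over permutations in Lemma~1 follow \cite{Hu,Ni}. Taking a
maximal family of bad events with disjoint supports is a familiar device
in probabilistic combinatorics; see Erd\H{o}s and Tetali \cite{ET}.
Chains are a one-sided version of it, made possible by the conditioning
in (\ref{one}).

The counting step in Lemma~1 is Claim~1 of \cite{Ni}. The argument given
there assumes that a set meeting $A$ rows and $A$ columns contains a
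diagonal of size $A$. This fails for the union of one row and one column
when $A\ge3$. The claim itself is correct, by K\"onig's theorem.

\section*{Appendix: Proof of Theorem 1}

\emph{$C_L\subseteq C^R$.} Take a list code of length $n$ and error
$\epsilon$. Let the keys be independent, uniformly random maps
$f:[\lceil M_1/n\rceil]\to[M_1]$ and $g:[\lceil M_2/n\rceil]\to[M_2]$.
The messages $i$ and $j$ are sent as $\bx_{f(i)}$ and $\by_{g(j)}$. The
receiver outputs any $(i',j')$ with $(f(i'),g(j'))\in\phi(\bz)$, or an
arbitrary pair if there is none.

Under every $\bs$, the true pair qualifies with probability at least
$1-\epsilon$. A wrong pair can qualify only if $f(i')$ is a row of
$\phi(\bz)$ for some $i'\ne i$, or $g(j')$ is a column of $\phi(\bz)$
for some $j'\ne j$. These values are uniform and independent of $\bz$,
and $\phi(\bz)$ meets at most $L$ rows and $L$ columns. So each of the
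two events has probability at most $L/n$. This random code has error at
most $\epsilon+2L/n$, and each rate falls by at most $(\log_2n)/n$.

\smallskip
\emph{$C^R\subseteq C_L$ if $\intr(C_L)\ne\emptyset$.} Let
$\ell=\lceil\sqrt n\,\rceil$. Since two positive rates are achievable,
for large $n$ there is a list code of length $\ell$ with
$N_1,N_2\ge n^2$ messages and error $\epsilon'_n\to0$. It will serve as
a prefix. Take random codes of length $n-\ell$ and error
$\epsilon_n\to0$ that achieve a given rate pair.

Draw $N_1$ copies $\alpha_a$ of the first key and $N_2$ copies $\beta_b$
of the second, all independently. Write $\bar e(\bs;\alpha,\beta)$ for
the average error probability with keys $\alpha,\beta$. For each
$\bs\in\St^{n-\ell}$, the quantity
\[
A(\bs)=\frac1{N_1N_2}\sum_{a,b}\bar e(\bs;\alpha_a,\beta_b)
\]
has mean at most $\epsilon_n$. Changing one $\alpha_a$ changes it by at
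most $1/N_1$, and changing one $\beta_b$ by at most $1/N_2$. By
(\ref{bd}), it exceeds $\epsilon_n+n^{-1/4}$ with probability at most
$\exp(-n^{3/2})$. There are at most $|\St|^n$ state sequences, so for
large $n$ we can fix the keys so that $A(\bs)\le\epsilon_n+n^{-1/4}$ for
all $\bs$.

Now let the messages of the first transmitter be the pairs $(a,i)$. It
sends the prefix codeword of $a$, followed by the $i$th codeword of the
codebook with key $\alpha_a$. The second transmitter does likewise with
$(b,j)$ and $\beta_b$. From the prefix the receiver obtains at most $L$
candidates $(a,b)$. It completes each by decoding the rest of the block
with the keys $\alpha_a,\beta_b$. This is a deterministic code of length
$n$ and list size $L$, with error at most
$\epsilon'_n+\epsilon_n+n^{-1/4}$. Since $\ell/n\to0$, it achieves the
given rate pair. \done

\end{document}
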